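# A product formula for multi-time correlations of quantized toral automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andries, Benatti, De Cock and Fannes determined the fluctuations of iterated time averages for hyperbolic automorphisms of the noncommutative torus. The fluctuations are semicircular for almost every deformation parameter. For a countable family of quadratic parameters their moments are sums over pair partitions, with the Gaussian law as a special case. We give a short, self-contained proof. A single induction constructs the asymptotic state in both regimes and evaluates it as a finite product, from which the limit laws are read off. We also classify the quadratic parameters by a short argument and correct three statements of the original paper.

## 1. The theorem

Let $T=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$ have trace $\tau>2$. Its eigenvalues $\lambda>1$ and $\lambda^{-1}$ are irrational. Write $e(x)=e^{2\pi i x}$ and $\sigma(m,n)=m_1n_2-m_2n_1$.

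For real $\theta$, let $A$ be the C\*-algebra generated by the Weyl unitaries $W(n)$, $n\in\mathbb Z^2$, with
$$W(m)W(n)=e\big(\tfrac12\theta\sigma(m,n)\big)W(m+n)=e\big(\theta\sigma(m,n)\big)W(n)W(m).$$
It carries the trace $\phi(W(n))=\delta_{n,0}$ and the automorphisms $X\mapsto X(t)$ given by $W(n)(t)=W(T^tn)$. Call $X$ *centred* if $\phi(X)=0$. The centred elements form the closed span of the $W(n)$ with $n\ne0$.

Let $A_\infty$ be the universal unital free product of copies of $A$ labelled $1,2,\dots$, and let $X_p$ denote $X$ in copy $p$. For times $\mathbf t=(t_1,t_2,\dots)$, let $\pi_{\mathbf t}:A_\infty\to A$ be the \*-homomorphism $X_p\mapsto X(t_p)$. Put $\operatorname{Avg}_t=\lim_{L\to\infty}\frac1L\sum_{t=0}^{L-1}$. The *asymptotic state* is defined, for $w$ involving only the first $s$ copies, by
$$\phi_\infty(w)=\operatorname{Avg}_{t_s}\cdots\operatorname{Avg}_{t_1}\phi(\pi_{\mathbf t}w).$$
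We say that it *exists* if each successive average exists for all values of the remaining times. The *fluctuation* of a centred $X$ is
$$F_N(X)=N^{-1/2}(X_1+\dots+X_N).$$

We call $\theta$

* **generic** if $\operatorname{Avg}_t e(\theta\sigma(m,T^tn))=0$ for all nonzero $m,n$;
* **convergent** if $B(m,n)=\lim_{t\to+\infty}\theta\sigma(m,T^tn)$ exists in $\mathbb R/\mathbb Z$ for all $m,n$.

Let $P_s$ be the set of two-to-one maps $\nu:\{1,\dots,2s\}\to\{1,\dots,s\}$, that is, of labelled pair partitions. For $p<q$, read off the occurrences of $p$ and $q$ in $\nu(1),\dots,\nu(2s)$. Put $\varepsilon_{pq}(\nu)=1$ for the pattern $qpqp$, put $\varepsilon_{pq}(\nu)=-1$ for $pqpq$, and put $\varepsilon_{pq}(\nu)=0$ for the four non-crossing patterns.

**Theorem 1 (fluctuations).** *Let $\theta$ be generic or convergent.*

**(a)** *The state $\phi_\infty$ exists. For centred $X^1,\dots,X^k\in A$,*
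$$\lim_{N\to\infty}\phi_\infty\big(F_N(X^1)\cdots F_N(X^k)\big)=\begin{cases}0,&k\text{ odd},\\[2pt] \dfrac1{s!}\displaystyle\sum_{\nu\in P_s}\phi_\infty\big(X^1_{\nu(1)}\cdots X^{k}_{\nu(k)}\big),&k=2s.\end{cases}\tag{1}$$
*For centred $X=X^*\in A$, the law of $F_N(X)$ converges weakly to the unique law $\mu_X$ with these moments.*

**(b)** *If $\theta$ is generic, then $\phi_\infty$ is invariant under permutations of the labels, and $\mu_X$ is semicircular with variance $\phi(X^2)$.*

**(c)** *If $\theta$ is convergent and $f(m)=\phi(W(m)^*X)$, then the even moments of $\mu_X$ are*
$$M_{2s}=\frac1{s!}\sum_{\nu\in P_s}\ \sum_{m_1,\dots,m_s\in\mathbb Z^2}\ \prod_p|f(m_p)|^2\prod_{p<q}e\big(\varepsilon_{pq}(\nu)B(m_q,m_p)\big).\tag{2}$$
*The law $\mu_X$ is Gaussian, with variance $\phi(X^2)$, if and only if $B$ vanishes on $\operatorname{supp}f\times\operatorname{supp}f$. The state $\phi_\infty$ is permutation invariant if and only if $B(m,n)=-B(n,m)$ for all $m,n$.*

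To describe the parameters, put
$$D=\tau-2,\qquad g=\gcd(b,c,a-d),\qquad \mathcal O=\mathbb Z+\mathbb Z\,\frac{\lambda-a}{g}.$$
The system is *strongly clustering* if $\phi(XY(t)ZU(t)V)\to\phi(XZV)\phi(YU)$ as $t\to\infty$, for all $X,Y,Z,U,V\in A$.

**Theorem 2 (parameters).**

**(a)** *Almost every $\theta$ is generic.*

**(b)** *$\theta$ is convergent if and only if $(\lambda-1)\theta\in\mathcal O$. It is convergent with $B=0$ if and only if $\theta\in\mathcal O$, and this is equivalent to strong clustering.*

**(c)** *The sequence $\theta\operatorname{tr}(T^t)/(\lambda^2-1)$ converges mod $1$ if and only if*
$$\theta\equiv\ell\lambda+(\lambda-1)\frac rD\pmod 1\qquad\text{for integers }\ell\text{ and }0\le r<D.\tag{3}$$
*Its limit is then $r/D$, and*
$$\lim_{t\to\pm\infty}\theta\sigma(m,T^tn)=\pm\frac rD\,\sigma\big(m,(T-I)n\big)\pmod 1.\tag{4}$$
*In particular, $r=0$ gives Gaussian fluctuations. If $g=1$, then (3) lists all convergent parameters, $B=0$ exactly when $r=0$, and $\phi_\infty$ is permutation invariant exactly when $r\in\{0,D/2\}$.*

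## 2. Previous work and what is new

The model is due to Benatti, Narnhofer and Sewell [3], and the asymptotic state to [2, 4]. Narnhofer [5] found quadratic parameters for which the dynamics is asymptotically abelian. Narnhofer and Thirring [6] treated almost every $\theta$.

The fluctuation theorem is due to Andries, Benatti, De Cock and Fannes [1, Propositions 9, 10 and Corollaries 5, 6]. Their description of the parameters is [1, Propositions 5, 6, 8 and Corollary 4]. Theorems 1 and 2 contain these results, with the necessary corrections listed in Section 6. I know of no proof simpler than that of [1].

That proof constructs $\phi_\infty$ separately in the two regimes. It uses a lemma on separated times and, in the convergent regime, a congruence for powers of $T$ followed by nested cyclic averages. It then verifies clustering hypotheses in order to apply the limit theorems of [2]. The parameters (3) are found by an eigenvector expansion and a three-step calculation with recurrences.

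The main new ingredient here is Proposition 3, a product formula with one proof for both regimes. The obstacle, noted in [2], is that the average of a product is generally not the product of the averages. We arrange the induction so that at each step *all factors but one converge*. The separation lemma, the congruence, the cyclic averages and the theorems of [2] are then unnecessary. The explicit formula (2), the two criteria in Theorem 1(c), and the classification for $g>1$ also go beyond [1].

The remaining ideas are known, and we prove what we use. Sorting the Weyl operators is the first step in [1] too. The count giving (1) is that of Speicher and von Waldenfels [7], and weighting crossings by averaged commutation phases goes back to Speicher [8]. Lemma 4 uses classical arguments of Weyl and van der Corput, and Lemma 5 is Pisot's rounding argument.

## 3. The product formula

For $n\neq0$ the vectors $T^tn$ are distinct, since no nonzero power of $T$ has eigenvalue $1$. Hence, for every $\theta$,
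$$\phi(XY(t)Z)\longrightarrow\phi(XZ)\phi(Y)\qquad(|t|\to\infty).\tag{5}$$
Indeed, for Weyl unitaries the two sides differ for at most one $t$, and the general case follows by density.

Let $R$ be the additive group generated by the sequences $t\mapsto\sigma(m,T^tn)$, $t\in\mathbb Z$. It is invariant under the shifts $(S^ux)(t)=x(t-u)$.

**Proposition 3.** *Suppose that $\chi(x)=\operatorname{Avg}_t e(\theta x(t))$ exists for all $x\in R$, and that*
$$\chi(S^ux+y)\longrightarrow\chi(x)\chi(y)\qquad(u\to+\infty)\quad\text{for all }x,y\in R.\tag{6}$$
*Then $\phi_\infty$ exists and is a state. On a word $w=W(n_1)_{\nu(1)}\cdots W(n_k)_{\nu(k)}$ its value is*
$$\boxed{\ \phi_\infty(w)=\prod_p\phi(Y_p)\prod_{p<q}\chi(x_{pq})\ }\tag{7}$$
*where $Y_p\in A$ is the ordered product of the $W(n_i)$ with $\nu(i)=p$, and*
$$x_{pq}(t)=\sum_{i<j,\ \nu(i)=q,\ \nu(j)=p}\sigma(n_i,T^tn_j).\tag{8}$$

*Proof.* Let all labels be at most $s$. Sort the letters by increasing label, keeping the order of letters with equal labels. Each pair $(i,j)$ in (8) is interchanged once, and $T$ preserves $\sigma$. Therefore
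$$\phi(\pi_{\mathbf t}w)=\phi\big(Y_1(t_1)\cdots Y_s(t_s)\big)\prod_{p<q}e\big(\theta x_{pq}(t_p-t_q)\big).$$
For $1\le h\le s+1$, define a function of $t_h,\dots,t_s$ by
$$G_h=\phi\big(Y_h(t_h)\cdots Y_s(t_s)\big)\cdot\prod_{p<h}\chi\Big(\sum_{q\ge h}S^{t_q}x_{pq}\Big)\cdot\prod_{h\le p<q}e\big(\theta x_{pq}(t_p-t_q)\big).$$
Thus $G_1=\phi(\pi_{\mathbf t}w)$ and $G_{s+1}=1$. Fix $t_{h+1},\dots,t_s$ and let $t_h\to\infty$.

* By (5), the first factor tends to $\phi(Y_h)\,\phi\big(Y_{h+1}(t_{h+1})\cdots Y_s(t_s)\big)$.
* By (6), the $p$-th term of the middle product tends to $\chi(x_{ph})\,\chi\big(\sum_{q>h}S^{t_q}x_{pq}\big)$.
* The part of the last product that involves $t_h$ is $e(\theta z(t_h))$, where $z=\sum_{q>h}S^{t_q}x_{hq}\in R$. Its average is $\chi(z)$.

If one sequence converges and another is bounded and has an average, then the average of their product is the limit times the average. Hence
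$$\operatorname{Avg}_{t_h}G_h=\Big(\phi(Y_h)\prod_{p<h}\chi(x_{ph})\Big)G_{h+1}.$$
Taking $h=1,\dots,s$ proves existence on words and gives (7).

Each $\phi\circ\pi_{\mathbf t}$ is a state, and so is any finite mean of states. States that converge on a dense subspace converge everywhere, to a state. Applying this at each of the $s$ stages gives a state on the C\*-subalgebra generated by the first $s$ copies. These states agree as $s$ grows, so they define a state on $A_\infty$. ∎

We now check the hypothesis. By Cayley–Hamilton, every $x\in R$ is an integer solution of
$$x(t+1)=\tau x(t)-x(t-1).\tag{9}$$
The real solutions of (9) are the sequences $\alpha\lambda^t+\alpha'\lambda^{-t}$. A nonzero solution takes each value at most twice, because prescribing the value gives a nontrivial equation of degree at most two in $\lambda^t$. In particular, its shifts are distinct.

**Lemma 4.** *If $\theta$ is convergent, then $\chi$ is a shift-invariant character of $R$. If $\theta$ is generic, then $\chi(x)=\delta_{x,0}$. In both cases (6) holds. Almost every $\theta$ is generic.*

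*Proof.* For convergent $\theta$ we have $\chi(x)=\lim_{t\to+\infty}e(\theta x(t))$. This is a shift-invariant character, so the two sides of (6) are equal for every $u$.

Let $\theta$ be generic, and write $E_L$ for the mean over $0\le t<L$. Fix $n_0=(1,0)$. The sequences $\sigma(m,T^tn_0)$, $m\in\mathbb Z^2$, form a subgroup $R_0$ on which $\chi(x)=\delta_{x,0}$. Their values at $t=0,1$ are $(-m_2,\,cm_1-am_2)$, and $c\ne0$ because $\lambda$ is irrational. So $R_0$ has finite index in $R$.

Given $0\ne x\in R$ and $K\ge1$, we can therefore choose distinct shifts $x_1,\dots,x_K$ of $x$ in one coset of $R_0$. A fixed shift changes $E_Le(\theta x)$ by $o(1)$, so Cauchy–Schwarz gives
$$\limsup_L|E_Le(\theta x)|^2\le\lim_LE_L\Big|\frac1K\sum_ie(\theta x_i)\Big|^2=\frac1{K^2}\sum_{i,j}\chi(x_i-x_j)=\frac1K.$$
Thus $\chi(x)=0$. Now (6) is trivial for $x=0$. For $x\ne0$ it holds because $S^ux+y=0$ for at most one $u$.

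Finally, let $m,n\neq0$. The sequence $x(t)=\sigma(m,T^tn)$ is nonzero, since $n$ and $Tn$ are linearly independent. It takes each value at most twice, so
$$\int_0^1|E_Le(\theta x)|^2\,d\theta\le 2/L.$$
Summing over $L=j^2$ shows that $E_{j^2}e(\theta x)\to0$ for almost every $\theta$. For $j^2\le L<(j+1)^2$, the means $E_L$ and $E_{j^2}$ differ by $O(1/j)$. As there are countably many pairs $m,n$, almost every $\theta$ is generic. ∎

## 4. Proof of Theorem 1

**Part (a).** Proposition 3 and Lemma 4 give the state. By (7), multilinearity and density, $\phi_\infty(X^1_{\nu(1)}\cdots X^k_{\nu(k)})$ is unchanged by an increasing relabelling. For centred letters it vanishes if some label occurs exactly once. Grouping terms by the number $s$ of labels used gives
$$\phi_\infty\big(F_N(X^1)\cdots F_N(X^k)\big)=\sum_{s\le k/2}\binom NsN^{-k/2}\sum_{\nu}\phi_\infty\big(X^1_{\nu(1)}\cdots X^k_{\nu(k)}\big),$$
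where $\nu$ runs over the maps onto $\{1,\dots,s\}$ that take each value at least twice. The coefficient tends to $0$ if $s<k/2$, and to $1/s!$ if $s=k/2$. This proves (1).

For $X=X^*$, the limiting moments satisfy $|M_{2s}|\le(2s-1)!!\,\|X\|^{2s}$. Moments with this Gaussian bound determine their law, so convergence of moments implies weak convergence.

**Pair words.** Take $\nu\in P_s$ and letters $W(n_i)$ with $n_i\neq0$. The product $\prod_p\phi(Y_p)$ is $1$ if each label $p$ carries some vector $m_p$ followed by $-m_p$. Otherwise it is $0$. In the first case (8) gives
$$x_{pq}(t)=\varepsilon_{pq}(\nu)\,\sigma(m_q,T^tm_p).\tag{10}$$
Indeed, an occurrence of $q$ contributes only if it lies between the two occurrences of $p$. In that position the first $q$ contributes $-\sigma(m_q,T^tm_p)$, and the second contributes $+\sigma(m_q,T^tm_p)$.

Let $X=\sum f(m)W(m)$ be a centred self-adjoint finite sum, so that $f(m)f(-m)=|f(m)|^2$. Then (1) and (7) give
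$$M_{2s}=\frac1{s!}\sum_{\nu\in P_s}\ \sum_{m_1,\dots,m_s\neq0}\ \prod_p|f(m_p)|^2\prod_{p<q}\chi(x_{pq}),\tag{11}$$
with $x_{pq}$ as in (10). The left side is norm-continuous in $X$ by (1), and the right side is norm-continuous because $\|f\|_2\le\|X\|$. So (11) holds for every centred $X=X^*\in A$. Put $v=\phi(X^2)=\sum|f(m)|^2$.

**The law in (b).** For generic $\theta$, each crossing contributes a factor $0$ to (11). Each non-crossing pair partition has $s!$ labellings, and there are $\frac1{s+1}\binom{2s}s$ such partitions. Hence $M_{2s}=\frac1{s+1}\binom{2s}sv^s$. These are the moments of the semicircle law of variance $v$.

**The law in (c).** For convergent $\theta$, formula (11) is (2). If $B$ vanishes on $\operatorname{supp}f\times\operatorname{supp}f$, it gives the Gaussian moments $(2s-1)!!\,v^s$. Otherwise
$$M_4=2v^2+\sum_{m,n}|f(m)|^2|f(n)|^2\cos 2\pi B(m,n)<3v^2,$$
so $\mu_X$ is not Gaussian.

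**Permutation invariance.** Define $x_{pq}$ by (8) for all $p\ne q$. Permuting the labels only replaces some factors $\chi(x_{pq})$ in (7) by $\chi(x_{qp})$. Put $\bar n_p=\sum_{\nu(i)=p}n_i$. The identity
$$\sigma(m,T^{-t}n)=-\sigma(n,T^tm)\tag{12}$$
gives
$$x_{pq}(t)-x_{qp}(-t)=\sigma(\bar n_q,T^t\bar n_p).$$
If $\prod_p\phi(Y_p)\neq0$, then all $\bar n_p$ vanish, and $x_{qp}$ is the time reversal of $x_{pq}$. So $\phi_\infty$ is permutation invariant whenever $\chi$ is invariant under time reversal. This holds for generic $\theta$. By (12), it also holds for convergent $\theta$ with $B(m,n)=-B(n,m)$.

Conversely, for convergent $\theta$, (7) and (10) give
$$\phi_\infty\big(W(n)_1W(m)_2W(-n)_1W(-m)_2\big)=e(-B(m,n)).$$
Exchanging the two labels changes the value to $e(B(n,m))$. So permutation invariance forces $B(m,n)=-B(n,m)$. ∎

## 5. Proof of Theorem 2

Part (a) was proved in Lemma 4. For a real solution $y(t)=\alpha\lambda^t+\alpha'\lambda^{-t}$ of (9), put
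$$\omega(y)=y(1)-\lambda^{-1}y(0)=(\lambda-\lambda^{-1})\alpha.$$
Thus $\omega(y)=0$ if and only if $y(t)\to0$ as $t\to+\infty$. Also, $\omega$ maps the integer solutions onto $\mathbb Z+\mathbb Z\lambda^{-1}=\mathbb Z[\lambda]$.

**Lemma 5.** *As $t\to+\infty$, a real solution $y$ tends to $0$ mod $1$ if and only if $\omega(y)\in\mathbb Z[\lambda]$. It converges mod $1$ if and only if $(\lambda-1)\omega(y)\in\mathbb Z[\lambda]$.*

*Proof.* Suppose that $y(t)\to0$ mod $1$. The nearest integers to $y(t)$ satisfy (9) for large $t$, because the error in (9) is an integer tending to $0$. Running (9) backwards gives an integer solution $x$ with $y-x\to0$. Hence $\omega(y)=\omega(x)\in\mathbb Z[\lambda]$. Conversely, if $\omega(y)=\omega(x)$ for an integer solution $x$, then $y(t)-x(t)=O(\lambda^{-t})$.

Now apply this to the differences $y(t+1)-y(t)$, on which $\omega$ takes the value $(\lambda-1)\omega(y)$. If $y$ converges mod $1$, they tend to $0$ mod $1$. If they tend to $0$ mod $1$, they do so geometrically, so $y$ converges mod $1$. ∎

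**Part (b).** The parameter $\theta$ is convergent exactly when the four entries of $\theta T^t$ converge mod $1$, and $B=0$ exactly when they tend to $0$. The values of $\omega$ on these four sequences are the entries of $\theta(T-\lambda^{-1}I)$. The entries of $T-\lambda^{-1}I$ generate the group $\mathbb Zg+\mathbb Z(a-\lambda^{-1})$. By Lemma 5, both arithmetic criteria therefore follow from the equivalence
$$zg\in\mathbb Z[\lambda]\ \text{ and }\ z(a-\lambda^{-1})\in\mathbb Z[\lambda]\quad\Longleftrightarrow\quad z\in\mathcal O.$$
To prove it, note that the first condition says $z=(i+j(\lambda-a))/g$ for integers $i,j$. Since $(\lambda-a)(a-\lambda^{-1})=bc$, we then have
$$z(a-\lambda^{-1})=\frac ig(a-\lambda^{-1})+j\,\frac{bc}g.$$
This lies in $\mathbb Z[\lambda]$ exactly when $g\mid i$, that is, when $z\in\mathcal O$.

For strong clustering it suffices to consider Weyl unitaries. With $Y=W(n)$ and $Z=W(m)$,
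$$\phi\big(XY(t)ZU(t)V\big)=e\big(-\theta\sigma(m,T^tn)\big)\,\phi\big(XZ\,(YU)(t)\,V\big).\tag{13}$$
By (5), the last factor tends to $\phi(XZV)\phi(YU)$. So $B=0$ implies strong clustering. Taking $X=Z^*$, $U=Y^*$ and $V=1$ gives the converse.

**Part (c).** The sequence $y(t)=\theta\operatorname{tr}(T^t)/(\lambda^2-1)$ has $\omega(y)=\theta/\lambda$, and $\lambda$ is a unit of $\mathbb Z[\lambda]$. By Lemma 5, $y$ converges mod $1$ exactly when
$$(\lambda-1)\theta\in\mathbb Z[\lambda]=\mathbb Z(\lambda-1)+\mathbb Z\lambda.$$
Since $(\lambda-1)^2=D\lambda$, this says that $\theta\equiv j(\lambda-1)/D$ mod $1$ for some integer $j$. Writing $j=\ell D+r$ gives (3).

For any integer solution $x$ of (9) we have $\lambda x(t)=x(t+1)+o(1)$. Moreover, $x(t+1)-x(t)$ is constant mod $D$, because $x(t+1)-2x(t)+x(t-1)=Dx(t)$. Hence, mod $1$,
$$\theta x(t)\equiv\frac jD\big(x(t+1)-x(t)\big)+o(1)\longrightarrow\frac rD\big(x(1)-x(0)\big).\tag{14}$$
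The solution with $x(0)=-1$ and $x(1)=0$ has $\omega(\theta x)=\omega(y)$. So $y-\theta x\to0$, and $y(t)\to r/D$ mod $1$.

Taking $x(t)=\sigma(m,T^tn)$ in (14) gives (4) for $t\to+\infty$. This form $B$ is symmetric, because
$$\sigma(m,(T-I)n)-\sigma(n,(T-I)m)=D\,\sigma(m,n).$$
Together with (12), this gives (4) for $t\to-\infty$. By Theorem 1(c), permutation invariance is now equivalent to $2B=0$.

If $g=1$, then $\mathcal O=\mathbb Z[\lambda]$, so (3) lists all convergent parameters. The entries of $T-I$ are then coprime. Hence $B=0$ if and only if $D\mid r$, and $2B=0$ if and only if $D\mid 2r$. ∎

## 6. Comparison with the statements in [1]

**The auxiliary clustering conditions.** Weak clustering is (5). The paper [1] also verifies its conditions (3.8) and (3.12). We did not need them, but both follow quickly. It suffices to treat Weyl letters.

Condition (3.12) says that the left side of (13) has average $0$ when $Y,Z,U$ are centred. For generic $\theta$ this holds because the phase in (13) has average $0$ and the other factor converges.

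Condition (3.8) says that a correlation in which a centred letter is alone at its time tends to $0$ as all gaps between distinct times grow. This holds for every $\theta$. The correlation vanishes unless $\sum_pT^{t_p}\bar n_p=0$, and some $\bar n_p$ is nonzero. Take a nonzero linear form $\psi$ with $\psi\circ T=\lambda\psi$. Its kernel is an eigenline of $T$, so it contains no nonzero integer vector. When the gaps are large, the nonzero term of $\sum_p\lambda^{t_p}\psi(\bar n_p)$ with the latest time dominates, so the sum is not $0$.

**Corrections.** Theorem 2 departs from [1] in three places.

1. The "only if" parts of [1, Propositions 5 and 8] hold when $g=1$, but not in general. Take $T=\begin{pmatrix}5&3\\3&2\end{pmatrix}$ and $\theta=(\lambda-5)/3=(\sqrt5-1)/2$. Then $\theta\in\mathcal O$, so $\theta$ is convergent and the system is strongly clustering. But $\theta$ is not in the family (3), which here is $\mathbb Z+\mathbb Z(5+3\sqrt5)/10$.

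2. In the form $\Delta(m,n)$ of [1, Proposition 5], the term $-c\,m_1n_1$ should read $+c\,m_1n_1$. With this change, $\Delta(m,n)\equiv\sigma(m,(T-I)n)$ mod $D$, in agreement with (4). Since $B(Tm,n)=B(m,n)$, the cyclic averages in [1, Proposition 10] then have constant summands.

3. The paper [1] asserts that $\phi_\infty$ is not permutation invariant when $r\neq0$. For $g=1$ this is true except when $r=D/2$. For example, $T=\begin{pmatrix}3&1\\2&1\end{pmatrix}$ with $r=1$ gives a permutation invariant state.
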